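# Batched Combinatorial Optimization and Statistical Learning at Rank-One Cost by Spatial Photonic Ising Machine

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatial photonic Ising machine (SPIM) evaluates a rank-one Ising energy in one exposure. Its multicomponent extension [H. Yamashita et al., Phys. Rev. Lett. **131**, 063801 (2023)] handles rank $K$ at $K$ times the cost, and later multiplexing schemes move this factor from time to modulator area. In this Letter, we prove that the factor disappears when many spin configurations are evaluated together, with the optics unchanged. For any $\delta>0$ and ranks up to a small power of the number of spins $N$, an $N$-pixel SPIM needs $1+o(1)$ exposures per energy in batches of $K^{1+\delta}$ configurations. The constant 1 is optimal, and batches of order $K$ are necessary. With polynomially large apertures and batches, the same cost per spin extends to rank $N^{1-\epsilon}$, and an arbitrary Ising problem costs about $N^{1+\epsilon}$ pixel-exposures per energy instead of $N^2$. Boltzmann-machine gradients are accelerated in the same way. The results are asymptotic and concern the ideal optical model.

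---

*Introduction.*—Optimization and learning consume a growing share of computing resources, which motivates hardware built for these tasks. Ising machines are one such approach [1], since many combinatorial problems can be written as the minimization of an Ising energy [2].

The spatial photonic Ising machine (SPIM) [3] writes $N$ spins on a spatial light modulator (SLM) and obtains their energy from one image behind a lens. In its primitive form the interaction matrix has rank one. Yamashita et al. [4] removed this restriction with a multicomponent model, which evaluates a matrix of rank $K$ in $K$ exposures and can be trained as a Boltzmann machine.

The factor $K$ has persisted in later work. We measure cost in *pixel-exposures*, the number of modulator pixels times the number of displayed frames. Space-division multiplexing [5], wavelength-division multiplexing [6], and focal-plane division [7] use fewer frames, but still spend $NK$ pixel-exposures per energy. The parallel SPIM [8] evaluates several configurations at once and pays this cost for each. Spin-product encoding [9] uses a pixel for every nonzero coupling. Weighting the whole image reaches high rank with few pixels when the couplings have convolutional structure [10–12]. To our knowledge, no scheme improves on order $NK$ for general couplings of rank $K$, or on order $N^2$ for general dense couplings.

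In this Letter, we propose an *interleaved model* that lowers the cost from $NK$ to $(1+o(1))N$ for a batch of configurations. Each spin is displayed once, and the lens correlates it with all $K$ amplitude patterns. The controller only places the spins and amplitudes on prescribed pixels. The pixels are chosen so that no unwanted product reaches the outputs, although the spins fill almost the whole aperture.

We also prove that this cost is optimal and that it cannot be reached without batching. The same layout evaluates the learning rule of Ref. [4]. All proofs are in the Supplemental Material.

*Optical computation of many Ising Hamiltonians.*—The multicomponent energy of a configuration $\boldsymbol\sigma_r\in\{\pm1\}^N$, $r=1,\dots,R$, is

$$
H(\boldsymbol\sigma_r)=-\frac12\sum_{k=1}^K\lambda_k m_{kr}^2,\qquad m_{kr}=\sum_{i=1}^N\xi_{ik}\sigma_{ir}. \tag{1}
$$

Every real symmetric interaction matrix of rank at most $K$ gives an energy of this form. It therefore suffices to obtain the overlaps $m_{kr}$.

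We use the ideal SPIM with a square aperture of $P=M^2$ pixels and a sensor sampled at the matching pitch, as in Ref. [11]. In one exposure, the amplitude and phase SLMs display a field $E$ on $\mathbb Z_M^2$, and the sensor records

$$
I(p)=\Bigl|\sum_x E(x)\,e^{-2\pi\mathrm i\,p\cdot x/M}\Bigr|^2,\qquad p\in\mathbb Z_M^2. \tag{2}
$$

Let $E=F-\mathrm iG$, where $F$ and $G$ are real and occupy different pixels. This requires four phase levels, and quadrature phases have already been used in SPIMs [13]. The sine transform of the image is

$$
\Phi(d)\equiv\frac1P\sum_p I(p)\sin\frac{2\pi p\cdot d}{M}=\sum_x G(x)\bigl[F(x+d)-F(x-d)\bigr]. \tag{3}
$$

One further exposure of the same machine gives all values of $\Phi$, as in a joint transform correlator [14]. Since Eq. (3) is linear in $I$, the sensor can integrate many frames before this read-out.

We put the spins in $F$ and the amplitudes in $G$. Consider an array $f_{ab}$ with $A$ rows and $B$ columns. Divide the rows into nonempty classes, and let $S(a)$ be the class of row $a$. A *layout* consists of points $x(a,b)$, $y(a,k)$, and $z(S,k,b)$ of $\mathbb Z_M^2$, forming sets $X$, $Y$, and $Z$, with three properties:

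- **(L1)** The points $x(a,b)$ are distinct, and $y(a,k)+z(S(a),k,b)=x(a,b)$.
- **(L2)** If $y(a,k)+z(S,k',b)\in X$, then $S=S(a)$ and $k'=k$.
- **(L3)** $X$ contains no point of $Y$, $Z$, $Y-Z$, or $Z-Y$.

Set $F(x(a,b))=f_{ab}$. If $G$ takes the value $g_{ak}$ at $y(a,k)$, then

$$
\Phi(z(S,k,b))=\sum_{a:\,S(a)=S}g_{ak}f_{ab}. \tag{4}
$$

If instead $G$ takes the value $g_{bk}$ at $z(S,k,b)$ for every $S$, then

$$
\Phi(y(a,k))=\sum_b g_{bk}f_{ab}. \tag{5}
$$

In both cases one exposure performs $KAB$ useful multiplications.

Embedding a matrix product in a convolution is the idea of Cohn and Umans [15]. They showed that a single product needs $KAB$ points in an abelian group, which is the cost of ordinary multiplexing. Cohn, Kleinberg, Szegedy, and Umans [16] overcame this bound by packing several products together, and (L1)–(L2) are a form of their simultaneous triple product property. Uffenheimer and Weinstein [17] used that packing in an $O(n^{2.89})$ algorithm built only from Fourier transforms.

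Those constructions use products of many cyclic groups. The SPIM needs a two-dimensional layout that also satisfies (L3) and leaves almost no pixel without a spin.

**Lemma.** *For every $\delta>0$ there are constants $C$ and $0<\beta<1+\delta$ such that, for large $K$ and every $P=M^2\ge K^C$, a layout exists with*

$$
B=K^{\beta+o(1)},\qquad AB=(1-o(1))P. \tag{6}
$$

Throughout, $o(1)$ refers to $K\to\infty$ at fixed $\delta$, uniformly in $P$, $N$, $R$, and the couplings.

The construction writes each coordinate as a string of digits and places spins only on statistically typical strings, which make up almost all of the aperture. Two error-correcting codes send every unwanted term to an atypical string, where $F=0$. A wrong class produces too many digits near zero in the vertical coordinate. A wrong component produces too few zero digits in the horizontal coordinate. Marking blocks by zero digits goes back to Refs. [16,18], and Alon, Moitra, and Sudakov [19] used codes to obtain nearly complete packings of induced matchings.

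*Combinatorial optimization with the interleaved model.*—We cut the $N\times R$ array of spins into $A\times B$ blocks and display each block once. This gives the main result.

**Theorem 1.** *For every $\delta>0$ there is a constant $C$ with the following property. Suppose that*

$$
P\ge K^C,\qquad \min(N,R)\ge K^{1+\delta},\qquad \max(N,R)\ge P/2. \tag{7}
$$

*Then, for any Hamiltonian (1) and any $R$ configurations, all overlaps and energies are obtained exactly in*

$$
(1+o(1))\,NR/P \tag{8}
$$

*exposures, including read-out, with $o(NR)$ electronic arithmetic operations. For example, $\delta=12$ allows $C=51$.*

First take the aperture of Ref. [4], $P\simeq N$. For $K\le N^{1/C}$, Eq. (8) gives **$1+o(1)$ exposures per energy in place of $K$**. For larger ranks, we split the components into groups of $K_0=\lfloor N^{1/C}\rfloor$ and use $(1+o(1))\lceil K/K_0\rceil$ exposures per energy. In particular, any Ising problem needs only $O(N^{50/51})$ exposures per energy on this aperture, in batches of $\lceil N^{13/51}\rceil$.

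Next fix $0<\epsilon<1$, set $\delta=\epsilon$, and take $R\ge P\ge N^C$. Every rank up to $N^{1-\epsilon}$ then satisfies Eq. (7), and an arbitrary matrix splits into $(1+o(1))N^\epsilon$ such groups. The cost per energy, in pixel-exposures, is

$$
(1+o(1))N\quad\text{for }K\le N^{1-\epsilon},\qquad (1+o(1))N^{1+\epsilon}\quad\text{for any Ising problem}. \tag{9}
$$

The configurations need not be related. They may come from independent annealing runs, from different temperatures, or from competing candidates as in Ref. [8]. Because the energies are exact, the Markov chains are unchanged, and arbitrary multiple-spin flips remain available. For example, a knapsack problem with $K-1$ integer weight constraints has $K$ components under the formulation of Ref. [4]. Within Eq. (7), its cost per energy is asymptotically that of number partitioning on the same number of spins.

*Optimality.*—Consider any scheme that returns the energies of $R$ configurations in $\mathcal N$ exposures on $P$ pixels, for every Hamiltonian of rank at most $K$, where $2\le K\le N$.

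**Theorem 2.** *(i) If the spins enter only through a fixed assignment of at most one spin to each pixel of each exposure, then $\mathcal N\ge NR/P$.*

*(ii) If the couplings enter only through at most $c$ real settings per pixel and exposure, such as amplitudes, phases, or sensor weights, and these depend continuously on the couplings, then*

$$
\mathcal N\ge\frac{\lfloor K/2\rfloor N}{2cP}. \tag{10}
$$

Part (i) shows that Eq. (8) has the optimal leading constant. Part (ii) shows that a scheme treating one configuration at a time must spend order $NK$ pixel-exposures on each. It also shows that a cost of order $N$ requires $R=\Omega(K)$. The batch exponent in Theorem 1 is therefore optimal up to the arbitrarily small $\delta$.

*Statistical learning with the interleaved model.*—Form one batch from $R_{\rm d}$ data samples and $R_{\rm m}$ model samples, with weights $\nu_r=1/R_{\rm d}$ and $\nu_r=-1/R_{\rm m}$, respectively. The sample estimates of the log-likelihood gradients of Ref. [4] are

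$$
\frac{\partial\log L}{\partial\lambda_k}=\frac12\sum_r\nu_r m_{kr}^2,\qquad
\frac{\partial\log L}{\partial\xi_{ik}}=\sum_r\mu_{kr}\sigma_{ir}, \tag{11}
$$

where $\mu_{kr}=\lambda_k\nu_r m_{kr}$. The second sum is an overlap for the transposed spin array, with $\mu$ in place of $\xi$. Conditions (7) are symmetric in $N$ and $R$, so Theorem 1 applies again. Given the samples, the whole gradient costs $(2+o(1))NR/P$ exposures. On an $N$-pixel machine this is $2+o(1)$ exposures per sample.

The scheme returns signed overlaps, so it also accommodates hidden units. A restricted Boltzmann machine with $K$ hidden spins has the marginal energy $-\sum_k\ln\cosh(m_{kr}+\theta_k)$. Its weight gradient is the second sum in Eq. (11) with $\mu_{kr}=\nu_r\tanh(m_{kr}+\theta_k)$. Both are obtained at the costs above.

*Discussion.*—Thin matrix products have long been known to need far fewer multiplications than the direct method [20–22], and these bounds have recently been strengthened [23,24]. We claim no new bound on bilinear complexity. Such algorithms generally multiply linear combinations of the inputs, which an SPIM controller would have to compute. Here the inputs are displayed as they are, and the lens supplies the only transform. Our comparison is among SPIM schemes; a digital computer can simulate an exposure in $O(P\log P)$ operations.

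The saving requires only logarithmically more analog precision. When $N\ge R$ and $|\xi_{ik}|\le1$, relative device errors $\eta$ change $m_{kr}/N$ by $O(\eta K^{2+2\delta})$. Reaching this precision may require more light, and we claim no saving in photons.

The main limitation is size. The exponent $C$ is large and, in our construction, diverges as $\delta\to0$. The result therefore gives no speedup on present SLMs, and we report no experiment or simulation. For a layout with $AB\simeq P$, the inequalities $AK\le P$ and $BK\le P$ force only $P\gtrsim K^2$, so much smaller layouts may exist. We also leave open whether the factor $N^\epsilon$ in Eq. (9) can be removed with polynomial batches.

In conclusion, the cost proportional to rank arises from evaluating configurations separately. For batches slightly larger than the rank and sufficiently large systems, the unchanged SPIM evaluates multicomponent energies at the cost of rank-one energies.

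---

# Supplemental Material

## I. OPTICAL READ-OUT

Fourier inversion of Eq. (2) gives

$$
\frac1P\sum_p I(p)\,e^{2\pi\mathrm i\,p\cdot d/M}=\sum_xE(x+d)\overline{E(x)}. \tag{S1}
$$

For $E=F-\mathrm iG$, the imaginary part of the right-hand side is $\sum_x[F(x+d)G(x)-G(x+d)F(x)]$. Shifting the second sum gives Eq. (3).

Now let $I$ be one image or a sum of images, and choose $D\ge P^{-1}\sum_pI(p)$. For the read-out, display

$$
E'(p)=\frac{\mathrm i}{2P}\bigl[I(p)-I(-p)\bigr]+D\,\delta_{p,0}. \tag{S2}
$$

Its Fourier transform at $d$ is $\Phi(d)+D$. This is real and nonnegative, because $|\Phi(d)|\le D$. The recorded image $I'$ thus gives $\Phi(d)=\sqrt{I'(d)}-D$.

The maps $y$ and $z$ of a layout are injective, so the arrays $G$ in the main text are well defined:

- If $y(a,k)=y(a',k')$, add $z(S(a),k,b)$ to both sides. The result lies in $X$, so (L2) gives $S(a')=S(a)$ and $k'=k$. Then (L1) gives $a'=a$.
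- If $z(S,k,b)=z(S',k',b')$, add $y(a,k)$ for a row $a$ of class $S$. The same argument gives $S'=S$, $k'=k$, and $b'=b$.

By (L3), $F$ and $G$ occupy different pixels, and the term $F(x-d)$ in Eq. (3) vanishes in both uses of the layout. By (L2), the term $F(x+d)$ survives only when the classes and components agree. Property (L1) then gives Eqs. (4) and (5).

## II. CONSTRUCTION OF THE LAYOUT

For an odd radix $q$, every residue modulo $q^\ell$ has a unique expansion in $\ell$ digits from $\{-(q-1)/2,\dots,(q-1)/2\}$. We represent the residue by the corresponding integer, whose absolute value is less than $q^\ell/2$. Negation negates each digit. When two such numbers are added or subtracted, every carry is $-1$, $0$, or $1$.

Let $\phi(x)=-x\ln x-(1-x)\ln(1-x)$. We use the standard estimates

$$
\binom{\ell}{x\ell}=e^{\ell\phi(x)+O(\ln\ell)},\qquad \sum_{j\le x\ell}\binom{\ell}{j}\le e^{\ell\phi(x)}\quad(x\le\tfrac12).
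$$

Fix an integer $h\ge1$ and put $q=4h+1$. Also fix an odd integer $n$ and rational numbers $\tau,\rho$ such that

$$
\frac3n<\rho\le\frac\tau2\le\frac14,\qquad
\kappa\equiv\phi(\tau)-\tau\,\phi\Bigl(\frac\rho\tau\Bigr)-(1-\tau)\,\phi\Bigl(\frac{\rho}{1-\tau}\Bigr)>0. \tag{S3}
$$

These constants do not depend on $K$. They are chosen in Sec. II D.

### A. Horizontal coordinate

For a large integer $s$, let $w=2\lceil s^{2/3}\rceil$. Consider the words of length $s$ over $\{-h,\dots,h\}$ whose first $w$ letters equal 1. Select words greedily so that any two differ in at least $w$ places. Each selection excludes at most $[s(2h+1)]^w$ words, so we obtain at least

$$
\frac{(2h+1)^{s-w}}{[s(2h+1)]^w}=(2h+1)^{s-o(s)}
$$

words. We can therefore select $K$ words with $s=(1+o(1))\ln K/\ln(2h+1)$.

Put $\ell_1=q(s+w/2)$ and $L_1=q^{\ell_1}$. Let $\Omega$ be the set of residues modulo $L_1$ whose number of zero digits lies in $[s,s+w)$. Then $\Omega=-\Omega$.

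For a uniformly random residue, the number of zero digits is binomial with mean $s+w/2$ and a smaller variance. Since $w^2/s\to\infty$, Chebyshev's inequality gives

$$
|\Omega|=(1-o(1))L_1. \tag{S4}
$$

For $\omega\in\Omega$, let $S(\omega)$ be the set of its $s$ lowest zero positions. The sets that occur are the classes. Their number satisfies

$$
\Lambda\le\binom{\ell_1}{s}=\exp\bigl[sq\,\phi(1/q)+o(s)\bigr]. \tag{S5}
$$

Let $c_{S,k}$ be the number that has the $k$th word on the positions $S$, in increasing order, and zeros elsewhere. For $\omega\in\Omega$ and $S=S(\omega)$, we have

$$
\omega+c_{S,k}-c_{S,k'}\notin\Omega\quad(k\ne k'),\qquad
\omega+c_{S,k}+c_{S,k'}\notin\Omega\quad(\text{all }k,k'). \tag{S6}
$$

To see this, note that the new digits on $S$ have absolute value at most $2h=(q-1)/2$. No carry occurs, and the digits outside $S$ are unchanged. At least $w$ zeros become nonzero: in the first case by the distance between the words, and in the second because their first $w$ letters sum to 2. Fewer than $s$ zeros remain, which proves Eq. (S6).

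### B. Vertical coordinate

Use $\ell_2$ digits in radix $n$, with $t=\tau\ell_2$ an integer, and put $L_2=n^{\ell_2}$. Select $t$-element sets of digit positions greedily so that any two satisfy $|T\setminus T'|\ge\rho\ell_2$. Each selection excludes at most

$$
\sum_{j<\rho\ell_2}\binom tj\binom{\ell_2-t}{j}
\le\exp\Bigl[t\,\phi\Bigl(\frac\rho\tau\Bigr)+(\ell_2-t)\,\phi\Bigl(\frac\rho{1-\tau}\Bigr)\Bigr]
$$

sets. We thus obtain at least $e^{\kappa\ell_2-O(\ln\ell_2)}$ sets. By Eq. (S5), we can give each class its own set $T_S$ with

$$
\ell_2=(1+o(1))\,sq\,\phi(1/q)/\kappa. \tag{S7}
$$

Call a digit *small* if it is $-1$, $0$, or $1$. Define three sets of residues modulo $L_2$:

- $\Theta$ consists of those with fewer than $\rho\ell_2$ small digits. Note that $\Theta=-\Theta$.
- $U_S$ consists of those that are zero on $T_S$ and have fewer than $\rho(\ell_2-t)$ small digits outside $T_S$.
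- $V_S$ consists of those that are zero outside $T_S$ and have fewer than $\rho t$ small digits on $T_S$.

The sizes of $U_S$ and $V_S$ do not depend on $S$. A uniformly random digit is small with probability $3/n<\rho$, so the law of large numbers gives

$$
|U_S|=(1-o(1))\,n^{\ell_2-t},\qquad B\equiv|V_S|=(1-o(1))\,n^t. \tag{S8}
$$

Enumerate $V_S$ as $v_{S,1},\dots,v_{S,B}$. For $u\in U_S$ and $v\in V_{S'}$, we have

$$
u+v\in\Theta\quad(S=S'),\qquad u\pm v\notin\Theta\quad(S\ne S'),\qquad u,v\notin\Theta. \tag{S9}
$$

If $S=S'$, the two numbers use complementary positions, so $u+v$ has fewer than $\rho(\ell_2-t)+\rho t$ small digits.

If $S\ne S'$, both numbers are zero on $T_S\setminus T_{S'}$. At each of these positions, the digit of $u\pm v$ equals the incoming carry and is therefore small. There are at least $\rho\ell_2$ such positions.

Finally, $u$ has at least $t$ zero digits and $v$ has at least $\ell_2-t$. Both counts exceed $\rho\ell_2$, which completes the proof of Eq. (S9).

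### C. Assembly

A row is a tuple $a=(\omega,u,j_1,j_2)$, where $\omega\in\Omega$, $u\in U_{S(\omega)}$, and $j_1,j_2$ are integers with $|j_\alpha|\le M/(2L_\alpha)-1$. Its class is $S=S(\omega)$. Define

$$
\begin{aligned}
x(a,b)&=(\omega+j_1L_1,\ \ u+v_{S,b}+j_2L_2),\\
y(a,k)&=(\omega+c_{S,k}+j_1L_1,\ \ u+j_2L_2),\\
z(S,k,b)&=(-c_{S,k},\ \ v_{S,b}).
\end{aligned} \tag{S10}
$$

The sums $\omega+c_{S,k}$ and $u+v_{S,b}$ involve no carries. Hence all coordinates of the points $x$, $y$, $z$, and $y\pm z$ have absolute value less than $M/2$.

Two such points that coincide modulo $M$ are equal in $\mathbb Z^2$, so they also coincide modulo $(L_1,L_2)$. Under this reduction, $X$ lies in $\Omega\times\Theta$. We now check the three properties.

*Property (L1).* The identity $y+z=x$ is immediate. The horizontal coordinate of $x$ determines $j_1$ and $\omega$, and hence $S$. The vertical coordinate then determines $j_2$, $u$, and $b$.

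*Property (L2).* Suppose that $y(a,k)+z(S',k',b)\in X$. Vertically, $u+v_{S',b}\in\Theta$, so $S'=S$ by Eq. (S9). Horizontally, $\omega+c_{S,k}-c_{S,k'}\in\Omega$, so $k'=k$ by Eq. (S6).

*Property (L3).* The vertical coordinates of $Y$ and $Z$ reduce to points outside $\Theta$. Suppose that $y(a,k)-z(S',k',b)$ reduces to a point of $\Omega\times\Theta$. Equation (S9) again forces $S'=S$. The horizontal coordinate is then $\omega+c_{S,k}+c_{S,k'}$, contradicting Eq. (S6). Since $\Omega\times\Theta$ is symmetric under negation, $Z-Y$ is excluded as well.

Each $j_\alpha$ takes at least $M/L_\alpha-3$ values. If $M/L_1$ and $M/L_2$ tend to infinity, Eqs. (S4) and (S8) give $AB=(1-o(1))M^2$.

The layout depends only on $K$, $M$, and the fixed constants. The greedy selections construct it once, in time polynomial in $P$.

### D. Choice of parameters

The sizes are $L_\alpha=K^{\gamma_\alpha+o(1)}$ and $B=K^{\beta+o(1)}$, where

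$$
\gamma_1=\frac{q\ln q}{\ln(2h+1)},\qquad \gamma_2=\frac\beta\tau,\qquad
\beta=\frac{q\,\phi(1/q)}{\ln(2h+1)}\cdot\frac{\tau\ln n}{\kappa}. \tag{S11}
$$

Any $C>2\max(\gamma_1,\gamma_2)$ ensures that $M/L_\alpha\to\infty$. We also take $C\ge1+\delta$. It remains to make $\beta<1+\delta$.

The first factor in $\beta$ is at most $\ln(eq)/\ln(q/2)$, which tends to 1 as $h\to\infty$.

For the second factor, fix a rational $0<\theta\le1/2$ and set $\rho=4/n$ and $\tau=\rho/\theta$. The bounds $x\ln(1/x)\le\phi(x)\le x\ln(e/x)$ and $\phi\le\ln2$ give

$$
\kappa\ge\tau\ln\frac1\tau-\tau\ln2-\rho\ln\frac e\rho=\tau\bigl[(1-\theta)\ln n-O_\theta(1)\bigr].
$$

Thus Eq. (S3) holds for large odd $n$, and the second factor has upper limit at most $1/(1-\theta)$ as $n\to\infty$. Taking $\theta$ small, and then $n$ and $h$ large, gives $\beta<1+\delta$. This proves the Lemma. ∎

For the explicit example, take $h=1$, $n=61$, $\tau=1/2$, and $\rho=1/20$. Then $q=5$ and $\kappa=\ln2-\phi(0.1)\approx0.36806$. Equation (S11) gives $\gamma_1<7.33$, $\gamma_2<25.44$, and $\beta<12.72$. Hence $\delta=12$ and $C=51$ are admissible.

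## III. NUMBER OF EXPOSURES

Take the layout of the Lemma. Since $B\to\infty$, $AB\le P$, and $\beta<1+\delta$, conditions (7) imply

$$
\frac{\max(N,R)}{A}\ge\frac B2\to\infty,\qquad \frac{\min(N,R)}{B}\to\infty. \tag{S12}
$$

Cut the spin array into $A\times B$ blocks, with the side $A$ along its longer dimension. Pad incomplete blocks with dark pixels. The number of blocks is

$$
\Bigl\lceil\frac{\max(N,R)}A\Bigr\rceil\Bigl\lceil\frac{\min(N,R)}B\Bigr\rceil=(1+o(1))\frac{NR}{P}. \tag{S13}
$$

Display each block once, together with the amplitudes $\xi_{ik}$ of its spins. Blocks that belong to the same configurations form a group. The sensor integrates the images of a group, and one read-out exposure follows.

- If $N\ge R$, rows are spins and columns are configurations. Put the amplitudes on $Y$. By Eq. (4), summing the read-out values $\Phi(z(S,k,b))$ over $S$ gives the overlap of component $k$ with configuration $b$.
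- If $N<R$, rows are configurations and columns are spins. Put the amplitudes on $Z$. By Eq. (5), the read-out value $\Phi(y(a,k))$ is the overlap of component $k$ with configuration $a$.

A group contains $\lceil N/A\rceil$ blocks in the first case and $\lceil N/B\rceil$ in the second. Both numbers diverge by Eq. (S12), so the read-outs add only $o(NR/P)$ exposures.

Each read-out needs $O(P)$ arithmetic operations, and Eq. (1) needs $O(KR)$ more in total. The sum is $o(NR)$. This proves Theorem 1. ∎

The operation count uses integration on the sensor. Summing the frames electronically instead costs one addition per pixel and exposure.

## IV. LOWER BOUNDS

For part (i) of Theorem 2, take the rank-one Hamiltonian $H=-\frac12(\sum_i\sigma_i)^2$. It depends on every spin. Each of the $NR$ spin variables must therefore be assigned to some pixel of some exposure, which gives $P\mathcal N\ge NR$.

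For part (ii), put $j=\lfloor K/2\rfloor$. Consider the interaction matrices that couple the first $j$ spins to the other $N-j$ and have no other nonzero entries. They have rank at most $2j\le K$ and form a linear space of dimension $j(N-j)\ge jN/2$.

Distinct matrices in this space give distinct energy functions, because the monomials $\sigma_i\sigma_{i'}$ with $i<i'$ are linearly independent. The settings determine the function that the scheme computes, so the map from couplings to settings is injective.

By invariance of domain, a continuous injection from a nonempty open subset of $\mathbb R^{d}$ into $\mathbb R^{d'}$ requires $d'\ge d$. Hence $cP\mathcal N\ge jN/2$, which is Eq. (10). Continuity is needed only on some nonempty open subset of this family. ∎

## V. SENSITIVITY TO DEVICE ERRORS

Let $|\xi_{ik}|\le1$. Suppose that every displayed field value and every recorded intensity has a relative error of at most $\eta\le1$. For a group of $\Gamma$ blocks, take $D=\Gamma P$. The errors enter in four steps:

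1. Display errors change each product in Eq. (S1) by at most $3\eta$. They therefore change $\Phi$ by at most $3\eta D$.
2. The resulting image satisfies $P^{-1}\sum_pI(p)\le4D$. Recording errors add at most $4\eta D$.
3. The read-out field then satisfies $\sum_p|E'(p)|\le9D$. Its display errors add at most $9\eta D$.
4. The output amplitude is at most $18D$. The final recording error changes its inferred modulus by at most $18\eta D$.

The exact amplitude $\Phi+D$ is nonnegative, so taking the modulus does not increase the error. Each read-out value is thus accurate to $34\eta\Gamma P$.

If $N\ge R$, then $\Gamma P=O(NB)$, and an overlap is a sum of $\Lambda$ read-out values. The sets $T_S$ are distinct and $\tau>6/n$, so for large $K$,

$$
\Lambda\le\binom{\ell_2}{t}\le(e/\tau)^t\le(n/2)^t\le B.
$$

The error in $m_{kr}/N$ is therefore $O(\eta B^2)=O(\eta K^{2+2\delta})$.

If $N<R$, an overlap is a single read-out value and $\Gamma\le N$, so the error in $m_{kr}/N$ is $O(\eta P)$.

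A prescribed accuracy in the normalized overlaps thus requires $O(\log K)$ additional bits in the first case and $O(\log P)$ in the second.
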